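\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\blacksquare$}

\title{A short proof of convergence to the\\ repeated interaction asymptotic state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite quantum system meets the elements of an infinite chain, one after the other. Bruneau, Joye and Merkli showed that, under an ergodicity condition, every normal initial state tends to the same time-periodic state. We derive this from a one-step estimate and a telescoping sum. The argument treats all normal states at once and gives an explicit error bound. The exponential rate in the original statement is false for general normal states, as we show by example. Our bound yields that rate under a decay condition on the initial state, and the required decay cannot be relaxed.
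\end{abstract}

\section{Introduction}

We begin with an informal account of the result and of the idea behind its proof.

A small system $\cS$ is coupled for a time $\tau$ to the first element of a chain $\cE+\cE+\cdots$, then for a time $\tau$ to the second, and so forth. Call the resulting Heisenberg dynamics $\alpha^t$. The initial state $\omega$ is normal with respect to a product of invariant reference states. It need not be a product itself, and it may correlate $\cS$ with infinitely many elements. At time $t$ one measures an \emph{instantaneous observable}, which involves $\cS$ and some elements around the one then in contact with $\cS$. Let $E(t)$ be its expectation.

The main theorem of Bruneau, Joye and Merkli \cite[Theorem 2.3]{BJM1} says that, under a spectral condition (E), the function $E(t)$ approaches an explicit $\tau$-periodic function $E_+(t)$ which is the same for all $\omega$.

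\medskip
{\bf Asymptotic state.\ } Let $\EE_k$ be the map that averages an observable over the elements $k+1,k+2,\ldots$ in their reference state. For normal $\omega$ the numbers
\[
\delta_k=\|\omega-\omega\circ\EE_k\|
\]
tend to zero. At time $k\tau$ those elements have not yet met $\cS$. Up to an error $\delta_k$, they are therefore still in the reference state and independent of $\cS$. So the state $\omega_k$ of $\cS$ at time $k\tau$ obeys
\begin{equation}
\|\omega_{k+1}-\omega_k\circ\Phi\|\leq\delta_k,
\label{idea}
\end{equation}
where $\Phi$ describes one interaction with a fresh element. Condition (E) means that the powers of $\Phi$ converge to a rank one projection, at some exponential rate $\gamma$. Thus \eqref{idea} is a stable linear recursion with a vanishing source term, and summing it proves the theorem. The complete argument is in Section \ref{s:main}.

\medskip
{\bf Speed of convergence.\ } The theorem in \cite{BJM1} also asserts, for each normal state and each $\epsilon>0$, that
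\begin{equation}
|E(t)-E_+(t)|\leq C_\epsilon\,\e^{-t(\gamma-\epsilon)/\tau}.
\label{rate}
\end{equation}
\emph{This assertion needs a correction}: it fails for some normal state whenever $\cE$ has a non-scalar observable (Theorem \ref{t:slow}). The argument of \cite{BJM1} gives \eqref{rate} for a dense set of states, in which only $N<\infty$ elements are disturbed. The constant depends on $N$, so the passage to the closure preserves the convergence but loses the rate.

We prove convergence for all normal states, with an error bound in terms of the $\delta_k$. We obtain \eqref{rate} whenever $\delta_k$ decays at the corresponding rate. This covers the dense set just mentioned, where $\delta_k=0$ for $k\geq N$, and no slower decay of $\delta_k$ suffices.

\medskip
{\bf Fixed elements \& correlations.\ } Positivity of $\omega$ plays no role in \eqref{idea}. By applying the same bound to functionals $\omega(Y\,\cdot\,)$ we get the two companion results of \cite{BJM1}, on observables of fixed elements of the chain and on correlations. The rate in the second needs the same correction.

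\bigskip
The earlier proofs for general normal states that we know of are those of \cite{BJM1} and of its extension \cite{BJM2} to random interactions; see also \cite{J}. They approximate the state by means of local operators in the commutant, split the propagator into three factors, and replace the generators by the non-selfadjoint $C$-Liouville operators of \cite{JP}. They then factorize the compressed product of the new propagators, and convert back to identify the limit. We use none of these steps. A single $C$-Liouville operator occurs below, only because (E) is phrased in terms of it.

Our tools are standard. The map $\Phi$ is used in \cite{V} and \cite[Sections 2 and 3.1]{BJM3}, for a chain that starts in the product reference state and independent of $\cS$. That is the case $\delta_k\equiv0$ of \eqref{idea}. The contraction property behind Proposition \ref{p:reduced} is noted in \cite{J}. Expressing the Markov property by conditional expectations on a tensor shift goes back to K\"ummerer's dilation theory \cite{Ku,KM}. Arveson \cite{A} carries asymptotic properties of a completely positive semigroup over to all normal states of a dilation, using projections that increase to the identity; Proposition \ref{p:tail} rests on the same device. What we add is the use of \eqref{idea} to prove the theorem for all normal states and all instantaneous observables, the resulting error bound, and the correction of the rate.

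\section{Model \& Results}

\subsection{Repeated interaction models}

The setting and the hypotheses are those of \cite{BJM1}. For $\#=\cS,\cE$, let $\fM_\#$ be a von Neumann algebra on $\cH_\#$ with a cyclic and separating unit vector $\Omega_\#$. Let $L_\#$ be a selfadjoint operator such that $L_\#\Omega_\#=0$ and such that $\tau_\#^t=\e^{\ri tL_\#}\cdot\e^{-\ri tL_\#}$ preserves $\fM_\#$. The space $\cH_\cS$ has finite dimension. We write $\av{B}=\langle\Omega_\cE,B\Omega_\cE\rangle$ and set
\[
\cH=\cH_\cS\otimes\bigotimes_{n\geq1}\cH_\cE,\qquad
\fM=\fM_\cS\otimes\bigotimes_{n\geq1}\fM_\cE,
\]
the infinite products being taken along $\Omega_\cE\otimes\Omega_\cE\otimes\cdots$. Identity factors are suppressed. A \emph{normal functional} on $\fM$ is one of the form $\omega=\Tr(\rho\,\cdot\,)$ with $\rho$ of trace class on $\cH$.

Fix $\tau>0$ and $V=V^*\in\fM_\cS\otimes\fM_\cE$, and put $L=L_\cS+L_\cE+V$. Let $\e^{-\ri t\widetilde L_n}$ be the unitary group that acts as $\e^{-\ri tL}$ on $\cS$ and the $n$-th element, and as $\e^{-\ri tL_\cE}$ on each other element. For $t=m\tau+s$, with $m=m(t)\in\{0,1,\ldots\}$ and $s=s(t)\in[0,\tau)$, the dynamics is
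\begin{equation}
U(t)=\e^{-\ri s\widetilde L_{m+1}}\e^{-\ri\tau\widetilde L_m}\cdots\e^{-\ri\tau\widetilde L_1},\qquad
\alpha^t(X)=U(t)^*XU(t).
\label{dyn}
\end{equation}
By the Dyson series, $\e^{\ri tL}\e^{-\ri t(L_\cS+L_\cE)}\in\fM_\cS\otimes\fM_\cE$. Hence conjugation by $\e^{\ri tL}$ preserves this algebra, and $\alpha^t$ preserves $\fM$.

For $k\geq0$ write $\cH=\cH_{\leq k}\otimes\cH_{>k}$, where $\cH_{\leq k}$ describes $\cS$ and the first $k$ elements. Let $\Omega_{>k}=\bigotimes_{n>k}\Omega_\cE$, and let $P_k$ be the projection onto $\cH_{\leq k}\otimes\Omega_{>k}\cong\cH_{\leq k}$. For a bounded operator $X$ on $\cH$ we define two operators on $\cH$.
\begin{itemize}
\item The \emph{average} $\EE_kX$ acts as $P_kXP_k$ on $\cH_{\leq k}$ and trivially on $\cH_{>k}$.
\item The \emph{shift} $\theta_kX$ acts as $X$ on $\cH_\cS\otimes\cH_{>k}\cong\cH$ and trivially on the first $k$ elements.
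\end{itemize}
Both maps are unital, positive, $\sigma$-weakly continuous contractions. Looking at finite tensor products, one sees that they map $\fM$ into itself and that $\EE_0\fM=\fM_\cS$. The \emph{reduced dynamics} is the positive unital contraction
\[
\Phi:\fM_\cS\to\fM_\cS,\qquad \Phi(A)=\EE_0\alpha^\tau(A).
\]

Let $J,\Delta$ be the modular data of $(\fM_\cS\otimes\fM_\cE,\Omega_\cS\otimes\Omega_\cE)$. The first hypothesis is
\begin{itemize}
\item[\bf(A)] $\Delta^{1/2}V\Delta^{-1/2}\in\fM_\cS\otimes\fM_\cE$.
\end{itemize}
Let $K=L-J\Delta^{1/2}V\Delta^{-1/2}J$ act on $\cS$ and the first element. Put $P=P_0$ and view $M=P\e^{\ri\tau K}P$ as an operator on $\cH_\cS$. The second hypothesis is
\begin{itemize}
\item[\bf(E)] The only eigenvalue of $M$ of modulus one is $1$, and it is simple.
\end{itemize}
Both are assumed from now on. Define $\gamma$ by $\e^{-\gamma}=\max\{|z|:z\in{\rm spec}(M),\ z\neq1\}$. If ${\rm spec}(M)\subset\{0,1\}$ then $\gamma=\infty$, and $\gamma-\epsilon$ in \eqref{rate} stands for an arbitrary finite number.

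\begin{proposition}
\label{p:reduced}
We have $MA\Omega_\cS=\Phi(A)\Omega_\cS$ for $A\in\fM_\cS$, and $\gamma>0$. There is a unique vector $\Omega_\cS^*$ with $M^*\Omega_\cS^*=\Omega_\cS^*$ and $\langle\Omega_\cS^*,\Omega_\cS\rangle=1$, and $\omega_+(A)=\langle\Omega_\cS^*,A\Omega_\cS\rangle$ is a state on $\fM_\cS$. For $0<\kappa<\gamma$ there is $c_\kappa\geq1$ such that
\begin{equation}
\|\Phi^n(A)-\omega_+(A)\one\|\leq c_\kappa\,\e^{-\kappa n}\|A\|,\qquad n\geq0,\ A\in\fM_\cS.
\label{gap}
\end{equation}
\end{proposition}

The initial state enters our estimates through $\delta_k(\omega)=\|\omega-\omega\circ\EE_k\|$, the norm being that of functionals on $\fM$.

\begin{proposition}
\label{p:tail}
If $\omega=\Tr(\rho\,\cdot\,)$ is a normal functional, then
$\delta_k(\omega)\leq2\|\rho-P_k\rho P_k\|_1\to0$ as $k\to\infty$.
\end{proposition}

The two propositions are proved in Sections \ref{s:reduced} and \ref{s:tail}. For $0<\kappa<\gamma$ we put
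\begin{equation}
R_k(\omega)=\|\omega\|\,\e^{-\kappa k}+\sum_{n=0}^k\e^{-\kappa n}\,\delta_{k-n}(\omega).
\label{R}
\end{equation}
By Proposition \ref{p:tail} and dominated convergence, $R_k(\omega)\to0$ for every normal $\omega$.

\subsection{Asymptotic state}

Fix $\ell,r\geq0$, $A_\cS\in\fM_\cS$ and $B_{-\ell},\ldots,B_r\in\fM_\cE$, and let
\[
O=A_\cS\otimes B_{-\ell}\otimes\cdots\otimes B_r
\]
act on $\cS$ and the first $\ell+r+1$ elements. The instantaneous observable at time $t\geq\ell\tau$ is $\theta_{m(t)-\ell}\,O$. It carries $B_j$ on the element $m(t)+1+j$. Its expectation and the candidate limit are
\begin{align}
E(t)&=\omega\big(\alpha^t(\theta_{m(t)-\ell}\,O)\big),\label{E}\\
E_+(t)&=\omega_+\Big(P\alpha^{\ell\tau+s(t)}\big(A_\cS\otimes B_{-\ell}\otimes\cdots\otimes B_0\big)P\Big)\prod_{j=1}^r\av{B_j}.
\label{Eplus}
\end{align}
The function $E_+$ is $\tau$-periodic and does not involve $\omega$.

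\begin{theorem}
\label{t:main}
Let $0<\kappa<\gamma$. For every normal functional $\omega$ and all $t\geq\ell\tau$,
\begin{equation}
|E(t)-\omega(\one)E_+(t)|\leq2c_\kappa\e^{\kappa}\,\|O\|\,R_{m(t)-\ell}(\omega).
\label{main}
\end{equation}
In particular, $E(t)-E_+(t)\to0$ for every normal state. The exponential bound \eqref{rate} holds for all $\epsilon>0$ if the state satisfies
\begin{itemize}
\item[\bf(D)] $\delta_k(\omega)=O(\e^{-\kappa k})$ for every $\kappa<\gamma$.
\end{itemize}
\end{theorem}

{\it Remarks.\ } 1) The bound \eqref{main} is uniform in bounded sets of observables. It is also locally uniform in $\tau$. Indeed, $\delta_k(\omega)$ does not depend on $\tau$, and $M$ is continuous in $\tau$. So \eqref{cauchy} below shows that $c_\kappa$ stays bounded when $(\tau,\kappa)$ ranges over a compact set on which (E) holds and $0<\kappa<\gamma(\tau)$.

2) If (E) is imposed on $\Phi$ rather than on the similar operator $M$, then (A) and modular theory are not needed at all.

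\medskip
Next we add observables of fixed elements. One says that $\cE$ \emph{returns to equilibrium} if $\varphi(\tau_\cE^t(B))\to\av{B}$ as $t\to\infty$, for all $B\in\fM_\cE$ and all normal states $\varphi$ on $\fM_\cE$.

\begin{theorem}
\label{t:fixed}
Suppose that $\cE$ returns to equilibrium. Let $A=A_1\otimes\cdots\otimes A_p$, with $A_i\in\fM_\cE$, act on the first $p$ elements. Then, for every normal state $\omega$,
\[
\lim_{t\to\infty}\Big|\,\omega\big(\alpha^t(A\;\theta_{m(t)-\ell}\,O)\big)-E_+(t)\prod_{i=1}^p\av{A_i}\Big|=0.
\]
\end{theorem}

\subsection{Correlations}

\begin{theorem}
\label{t:corr}
For every normal state $\omega$ and every $A\in\fM$,
\[
\lim_{t\to\infty}\big|\,\omega\big(A\,\alpha^t(\theta_{m(t)-\ell}\,O)\big)-\omega(A)E_+(t)\big|=0.
\]
The convergence has the rate \eqref{rate} if the functional $\omega(A\,\cdot\,)$ satisfies {\rm(D)}.
\end{theorem}

\section{Examples}

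The examples show that \eqref{rate} requires a condition on the state. They are not used in the proofs of the theorems above.

\subsection{A defect at a random position}

A normal state may contain one disturbed element whose position has a heavy-tailed distribution. The system is then disturbed at late times with a probability that is not exponentially small.

\begin{theorem}
\label{t:slow}
Suppose $\fM_\cE\neq\CC\one$. There is an observable $O=\one\otimes B_0$, with $\ell=r=0$, for which the following holds. Given numbers $w_n\geq0$ with $\sum_{n\geq0}w_n\leq1$, there is a normal state $\omega$ such that
\[
E(k\tau)-E_+(k\tau)=w_k\quad\mbox{and}\quad\delta_k(\omega)\leq2\sum_{n\geq k}w_n,\qquad k\geq0.
\]
\end{theorem}

The choice $w_k=1/((k+1)(k+2))$ contradicts \eqref{rate}.

The decay required in (D) is also optimal. Let $a_k\downarrow0$ be any sequence such that $a_k\e^{\kappa k}$ is unbounded for some $\kappa<\gamma$. Choose $k_1<k_2<\cdots$ with $a_{k_1}\leq1$, $a_{k_{i+1}}\leq a_{k_i}/2$ and $a_{k_i}\e^{\kappa k_i}\to\infty$. Put $w_{k_i}=a_{k_i}/4$, and $w_n=0$ for all other $n$. The resulting state has $\delta_k(\omega)\leq a_k$ for all $k$, and it violates \eqref{rate}.

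\subsection{Spin-spin model}

The rate can fail even for observables of $\cS$ alone. We use the partial swap interaction of \cite{SZ}. Let $\fM_\cS=\fM_\cE=M_2(\CC)$ act on the first factor of $\CC^2\otimes\CC^2$, with tracial reference states and $L_\cS=L_\cE=0$. Let $V=\frac{\pi}{4\tau}F$, where $F\in M_2(\CC)\otimes M_2(\CC)$ exchanges the two spins.

\begin{theorem}
\label{t:spin}
This model satisfies {\rm(A)} and {\rm(E)}, with $\gamma=\log2$ and $\omega_+=\frac12\Tr$. For $A_\cS=\sigma_z$ there is a normal state with
\[
\omega(\alpha^{k\tau}(A_\cS))-\omega_+(A_\cS)\geq\frac1{2k(k+1)},\qquad k\geq1.
\]
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{t:main}}
\label{s:main}

We use two features of \eqref{dyn}. First, \emph{elements move freely before their turn}. For $t\leq k\tau$ there is a unitary $W$ on $\cH_{\leq k}$ such that
\begin{equation}
U(t)=W\otimes\bigotimes_{n>k}\e^{-\ri tL_\cE}.
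\label{before}
\end{equation}
The second factor fixes $\Omega_{>k}$, so $\EE_k\alpha^{k\tau}=\alpha^{k\tau}\EE_k$.

Second, \emph{elements move freely after their turn}. Let $G_k(v)$ act as $\e^{-\ri vL_\cE}$ on each of the first $k$ elements. It commutes with the range of $\theta_k$, and $\e^{-\ri v\widetilde L_{k+n}}=G_k(v)\,\theta_k(\e^{-\ri v\widetilde L_n})$ for $n\geq1$. Thus, for $u\geq0$,
\begin{equation}
U(k\tau+u)=G_k(u)\,\theta_k(U(u))\,U(k\tau),\qquad\mbox{and so}\qquad
\alpha^{k\tau+u}\theta_k=\alpha^{k\tau}\theta_k\alpha^u.
\label{after}
\end{equation}

\medskip
{\it One step.\ } Write $\delta_k=\delta_k(\omega)$, and let $\omega_k$ be the restriction of $\omega\circ\alpha^{k\tau}$ to $\fM_\cS$. By definition $\EE_k\theta_k=\EE_0$, so $\EE_k(\alpha^{k\tau}\theta_kX)=\alpha^{k\tau}(\EE_0X)$. Since $\omega$ and $\omega\circ\EE_k$ differ by $\delta_k$ in norm,
\begin{equation}
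\big|\omega(\alpha^{k\tau}\theta_kX)-\omega_k(\EE_0X)\big|\leq\delta_k\|X\|,\qquad X\in\fM,\ k\geq0.
\label{step}
\end{equation}
Take $X=\alpha^\tau(A)$ with $A\in\fM_\cS$. As $\theta_kA=A$, relation \eqref{after} turns \eqref{step} into
\begin{equation}
|\omega_{k+1}(A)-\omega_k(\Phi(A))|\leq\delta_k\|A\|.
\label{rec}
\end{equation}

\medskip
{\it Summation.\ } Given $t\geq\ell\tau$, put $k=m(t)-\ell$ and $u=\ell\tau+s(t)$, so that $t=k\tau+u$. Since $u<(\ell+1)\tau$, the factors $B_1,\ldots,B_r$ of $O$ evolve freely up to time $u$, by \eqref{before}. The map $\EE_0$ replaces them by the numbers $\av{\tau_\cE^u(B_j)}=\av{B_j}$. Hence \eqref{Eplus} reads $E_+(t)=\omega_+(\EE_0\alpha^u(O))$. Set
\[
X=\alpha^u(O)-E_+(t)\one,\qquad D=\EE_0X.
\]
Then $\|D\|\leq\|X\|\leq2\|O\|$ and $\omega_+(D)=0$, so $\|\Phi^n(D)\|\leq2c_\kappa\e^{-\kappa n}\|O\|$ by \eqref{gap}.

By \eqref{after} we have $E(t)-\omega(\one)E_+(t)=\omega(\alpha^{k\tau}\theta_kX)$. By \eqref{step} this number lies within $2\delta_k\|O\|$ of
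\[
\omega_k(D)=\omega_0(\Phi^k(D))+\sum_{j=0}^{k-1}(\omega_{j+1}-\omega_j\circ\Phi)\big(\Phi^{k-1-j}(D)\big).
\]
Estimating each term of the sum by \eqref{rec}, we find
\[
|E(t)-\omega(\one)E_+(t)|\leq2\|O\|\Big(\delta_k+c_\kappa\|\omega\|\e^{-\kappa k}+c_\kappa\sum_{j=0}^{k-1}\e^{-\kappa(k-1-j)}\delta_j\Big).
\]
This implies \eqref{main}, and convergence follows because $R_k(\omega)\to0$.

Under (D) we have $R_k(\omega)=O((k+1)\e^{-\kappa k})$. Choose $\kappa\in(0,\gamma)$ larger than $\gamma-\epsilon$. Since $k>t/\tau-\ell-1$, we get \eqref{rate}. \qed

\subsection{Proofs of Theorems \ref{t:fixed}, \ref{t:corr}}

Theorem \ref{t:corr} is \eqref{main} for the normal functional $\omega(A\,\cdot\,)$.

For Theorem \ref{t:fixed}, let $t\geq(\ell+p)\tau$ and $Y_t=\alpha^t(A)$. The first identity in \eqref{after}, with $k=p$, gives
\[
Y_t=\alpha^{p\tau}(A(t)),\qquad A(t)=\bigotimes_{i=1}^p\tau_\cE^{t-p\tau}(A_i).
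\]
By \eqref{before}, $Y_t$ acts trivially on $\cH_{>p}$, so $Y_t\,\EE_jX=\EE_j(Y_tX)$ for $j\geq p$. The functional $\omega^t=\omega(Y_t\,\cdot\,)$ therefore satisfies $\delta_j(\omega^t)\leq\|A\|\delta_j(\omega)$ for $j\geq p$. Also $\|\omega^t\|\leq\|A\|$, and $\delta_j(\omega^t)\leq2\|A\|$ for all $j$. Hence $R_k(\omega^t)\to0$ as $k\to\infty$, uniformly in $t$, and \eqref{main} applied to $\omega^t$ yields
\[
\omega\big(\alpha^t(A\;\theta_{m(t)-\ell}\,O)\big)-\omega(Y_t)E_+(t)\longrightarrow0.
\]
By return to equilibrium and polarization, $\tau_\cE^t(A_i)\to\av{A_i}\one$ weakly. So $A(t)\to\prod_i\av{A_i}\one$ between product vectors, and then $\sigma$-weakly because $A(t)$ is bounded. As $\omega\circ\alpha^{p\tau}$ is a normal state, $\omega(Y_t)\to\prod_i\av{A_i}$. The claim follows since $|E_+(t)|\leq\|O\|$. \qed

\subsection{Proof of Proposition \ref{p:reduced}}
\label{s:reduced}

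Put $\fN=\fM_\cS\otimes\fM_\cE$ and $\Psi=\Omega_\cS\otimes\Omega_\cE$. From Tomita--Takesaki theory \cite[Section 2.5]{BR} we use that $J\fN J=\fN'$, that $J\Psi=\Delta\Psi=\Psi$, and that $J\Delta^{1/2}X\Psi=X^*\Psi$ for $X\in\fN$. With (A), these facts show that $V'=J\Delta^{1/2}V\Delta^{-1/2}J$ lies in $\fN'$ and that $V'\Psi=V\Psi$. Thus $K\Psi=0$.

The operator $\Gamma=\e^{-\ri\tau L}\e^{\ri\tau K}$ is given by a Dyson series in the operators $\e^{-\ri vL}V'\e^{\ri vL}$. These lie in $\fN'$, because conjugation by $\e^{\ri vL}$ preserves $\fN$. So $\Gamma\in\fN'$, and for $A\in\fM_\cS$,
\[
\e^{\ri\tau K}A\Psi=\e^{\ri\tau L}A\,\Gamma\Psi=\e^{\ri\tau L}A\,\e^{-\ri\tau L}\Psi.
\]
Applying $P$ gives $MA\Omega_\cS=\Phi(A)\Omega_\cS$.

The map $A\mapsto A\Omega_\cS$ is a linear bijection from $\fM_\cS$ to $\cH_\cS$. So $M$ is similar to the contraction $\Phi$, and its spectrum lies in the closed unit disk. By (E) we get $\gamma>0$. Since $M\Omega_\cS=\Omega_\cS$, the spectral projection of the simple eigenvalue $1$ is $\Pi=|\Omega_\cS\rangle\langle\Omega_\cS^*|$, with $\Omega_\cS^*$ as in the statement. For $0<\kappa<\gamma$,
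\begin{equation}
M^n-\Pi=\frac1{2\pi\ri}\oint_{|z|=\e^{-\kappa}}z^n(z-M)^{-1}\,{\rm d}z=O(\e^{-\kappa n}).
\label{cauchy}
\end{equation}
Now $(M^n-\Pi)A\Omega_\cS=(\Phi^n(A)-\omega_+(A)\one)\Omega_\cS$, so \eqref{gap} follows from the equivalence of norms in finite dimension. Finally, \eqref{gap} shows that $\omega_+$ is a state, each $\Phi^n$ being positive and unital. \qed

\subsection{Proof of Proposition \ref{p:tail}}
\label{s:tail}

For $X\in\fM$ the operator $Z=X-\EE_kX$ satisfies $P_kZP_k=0$ and $\|Z\|\leq2\|X\|$. Hence
\[
|\omega(Z)|=|\Tr((\rho-P_k\rho P_k)Z)|\leq2\|\rho-P_k\rho P_k\|_1\|X\|.
\]
By the definition of the infinite tensor product, $P_k\to\one$ strongly. So $\|\rho-P_k\rho P_k\|_1\to0$ when $\rho$ has finite rank, and by density for every $\rho$ of trace class. \qed

\subsection{Proof of Theorem \ref{t:slow}}

Take a non-scalar $B_0\in\fM_\cE$ and a unit vector $\chi\in\cH_\cE$ with $\langle\chi,B_0\chi\rangle\neq\av{B_0}$. After adding a constant to $B_0$ and rescaling, $\av{B_0}=0$ and $\langle\chi,B_0\chi\rangle=1$. Let $\varphi$ be the vector state of $\Omega_\cS\otimes\Omega_{>0}$. Let $\varphi_n$ be the vector state obtained from it by putting the element $n+1$ in the state $\e^{\ri n\tau L_\cE}\chi$. Define the normal state
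\begin{equation}
\omega=\Big(1-\sum_{n\geq0}w_n\Big)\varphi+\sum_{n\geq0}w_n\varphi_n.
\label{defect}
\end{equation}
By \eqref{before}, $\alpha^{k\tau}(\theta_kO)$ is the operator $\tau_\cE^{k\tau}(B_0)$ on the element $k+1$. Its expectation is $1$ in $\varphi_k$, and $0$ in $\varphi$ and in every other $\varphi_n$. So $E(k\tau)=w_k$, while $E_+(k\tau)=\av{B_0}=0$. The bound on $\delta_k(\omega)$ holds because $\varphi$ and the $\varphi_n$ with $n<k$ are invariant under $\EE_k$. \qed

\subsection{Proof of Theorem \ref{t:spin}}

Here $\Delta=\one$, so (A) holds. Since $\e^{\ri\tau L}=(\one+\ri F)/\sqrt2$,
\[
\e^{\ri\tau L}(A\otimes\one)\e^{-\ri\tau L}=\tfrac12\big(A\otimes\one+\one\otimes A+\ri[F,A\otimes\one]\big).
\]
Averaging the second spin in a density matrix $\varrho$ gives $\Phi_\varrho(A)=\frac12(A+\Tr(\varrho A)\one+\ri[\varrho,A])$. For $\varrho=\one/2$ this is $\Phi$, which fixes $\one$ and halves traceless matrices. So (E) holds, $\gamma=\log2$ and $\omega_+=\frac12\Tr$.

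Take \eqref{defect} with $w_n=1/((n+1)(n+2))$, and with $\chi$ representing the density matrix $\varrho=(\one+\sigma_z)/2$. Then $\Phi_\varrho(\sigma_z)=(\sigma_z+\one)/2$. Each $\varphi_n$ is a product state, so we may average over the elements $k,k-1,\ldots,1$ in turn. For $n<k$ this gives
\[
\varphi_n(\alpha^{k\tau}(\sigma_z))=\tfrac12\Tr\big(\Phi^n\Phi_\varrho\Phi^{k-n-1}(\sigma_z)\big)=2^{n-k},
\]
and for $n\geq k$ it gives $0$. As $\sum_nw_n=1$, we obtain $\omega(\alpha^{k\tau}(\sigma_z))=\sum_{n<k}2^{n-k}w_n\geq w_{k-1}/2$, whereas $\omega_+(\sigma_z)=0$. \qed

\end{document}
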